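\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\gs}{\sigma}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cj}{\mathcal{J}}
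\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\KP}{\mathfrak{G}}
\newcommand{\Fl}{\mathcal{F}\ell}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\title[Prime ideals for two-row Springer components]{Prime ideals and Gr\"obner bases for components of two-row Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The irreducible components of a two-row Springer fiber are indexed by noncrossing matchings. Sabando-Alvarez and Precup attached to each matching an ideal generated by variables and quadrics. They proved that, among invertible matrices, it cuts out the corresponding component as a set, and they conjectured that it is prime.

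We prove this conjecture over every field. The quotient ring is normal and Cohen--Macaulay, with rational singularities in characteristic zero. We also give an explicit minimal Gr\"obner basis for every matching, which addresses a second problem of Sabando-Alvarez and Precup. These results extend to all nonempty intersections of components and yield a product formula for their classes in $K$-theory.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $N$ be a nilpotent $n\times n$ complex matrix. Its Springer fiber is the subvariety
\[
\cb_N:=\{V_\bullet\in \Fl_n(\C)\mid N(V_i)\subseteq V_{i-1}\text{ for all } i\}
\]
of the variety of complete flags in $\C^n$. It has one irreducible component $\cb_\gs$ for each standard tableau $\gs$ whose shape is the Jordan type of $N$ \cite{Spaltenstein}. In this paper $N$ has two Jordan blocks, of sizes $n-\ell\geq \ell$, and we determine all polynomial equations satisfied by each component.

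Write $\Fl_n(\C)=GL_n(\C)/B$, where $B$ is the group of invertible upper triangular matrices, and let $\pi:GL_n(\C)\to \Fl_n(\C)$ be the quotient map. An irreducible subvariety $Y\subseteq \Fl_n(\C)$ determines a prime ideal in the coordinate ring $\C[\mathbf z]$ of the space of $n\times n$ matrices, namely the ideal of polynomials vanishing on $\pi^{-1}(Y)$. The model case is that of a Schubert variety. There, Fulton \cite{Fulton} showed that the ideal is generated by explicit minors and has a Cohen--Macaulay quotient, and Knutson and Miller \cite{KM} showed that these minors form a Gr\"obner basis.

Sabando-Alvarez and Precup \cite{SP} began the corresponding program for two-row Springer fibers. A two-row tableau $\gs$ is equivalent to a noncrossing matching $\cc(\gs)$, made of cups and rays. From this matching they built an ideal $\ci_\gs$, generated by variables and by quadrics with integer coefficients. Their main theorem \cite[Theorem 1]{SP} says that $\ci_\gs$ is right $B$-invariant and that
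\begin{equation}\label{eqn.SP}
\cv(\ci_\gs)\cap GL_n(\C)=\pi^{-1}(\cb_\gs)
\end{equation}
as sets. This leaves open whether $\ci_\gs$ is radical, and whether its vanishing set has further components made of singular matrices. They conjectured that $\ci_\gs$ is always prime \cite[Conjecture 4.12]{SP} and proved it for the matchings with ``one big cup'', where the quadrics are the maximal minors of a generic matrix with two rows. Our first result proves the conjecture in full.

\begin{introthm}\label{thm.prime}
Let $\gs$ be a standard tableau of shape $(n-\ell,\ell)$. Over any field $\kk$, the ideal $\ci_\gs$ is prime and the ring $\kk[\mathbf z]/\ci_\gs$ is normal and Cohen--Macaulay. For $\kk=\C$, the ideal $\ci_\gs$ consists of all polynomials vanishing on $\pi^{-1}(\cb_\gs)$, and $\cv(\ci_\gs)$ has rational singularities.
\end{introthm}

The generators of $\ci_\gs$ need not be a Gr\"obner basis for any term order. This already happens for the matching in Figure~\ref{fig.rainbow}, and the problem of finding a Gr\"obner basis beyond the one big cup case is raised in \cite[Remark 7.8]{SP}.

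\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\foreach \i in {1,...,6}{\fill (\i,0) circle (2.5pt); \node at (\i,-0.6) {\small $\i$};}
\draw (1,0) to[bend left=80] (6,0);
\draw (2,0) to[bend left=80] (5,0);
\draw (3,0) to[bend left=80] (4,0);
\end{tikzpicture}
\caption{The matching with cups $(1<6)$, $(2<5)$ and $(3<4)$.}
\label{fig.rainbow}
\end{figure}

To state our solution, we rewrite the generators. For $a<b$, let $m(a,b)$ be the number of cups $(i<j)$ with $i\leq a<b<j$. In Section~\ref{sec.background} we give the names $u_{a,0},u_{a,1},\ldots$ and $v_{a,0},v_{a,1},\ldots$ to certain entries in column $a$ of the generic matrix. Then $\ci_\gs$ is the sum of an ideal $\cj_\gs$, generated by other matrix entries, and the ideal generated by the quadrics
\[
p^r_{a,b}=\sum_{j=0}^r\left(v_{a,r-j}\,u_{b,j}-u_{a,r-j}\,v_{b,j}\right),\qquad a<b,\quad 0\leq r<m(a,b).
\]
We use any term order whose restriction to the variables $u,v$ is the graded reverse lexicographic order with
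\begin{equation}\label{eqn.order}
u_{1,0}<u_{1,1}<\cdots<v_{1,0}<v_{1,1}<\cdots<u_{2,0}<u_{2,1}<\cdots<v_{2,0}<v_{2,1}<\cdots.
\end{equation}
Variables with a negative second index are zero.

\begin{introthm}\label{thm.grobner}
Let $\gs$ be a standard tableau of shape $(n-\ell,\ell)$. Over any field, a minimal Gr\"obner basis of $\ci_\gs$ is given by the variables in $\cj_\gs$ together with the $k\times k$ determinants
\begin{equation}\label{eqn.det}
\det\Big[\ v_{a_i,\,r_i+i-1}\quad v_{a_i,\,r_i+i-2}\quad\cdots\quad v_{a_i,\,r_i+i-k+1}\quad p^{\,r_i+i-1}_{a_i,b}\ \Big]_{1\leq i\leq k}.
\end{equation}
Here $k\geq 1$, the pairs $(a_1,r_1)\leq\cdots\leq(a_k,r_k)$ weakly increase in lexicographic order, $a_k<b$, and $0\leq r_i\leq m(a_i,b)-i$ for all $i$. The leading term of \eqref{eqn.det} is $v_{a_1,r_1}\cdots v_{a_k,r_k}\,u_{b,k-1}$.
\end{introthm}

The determinants with $k=1$ are the original quadrics. Our methods also apply to intersections of components.

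\begin{introthm}\label{thm.intersections}
Let $Y$ be a nonempty intersection of irreducible components of a two-row Springer fiber. The ideal of polynomials vanishing on $\pi^{-1}(Y)$ is the explicit ideal $\ci_Y$ of Definition~\ref{def.IY}, which is generated by variables and quadrics. Its quotient is a normal Cohen--Macaulay domain with rational singularities. After renumbering the columns, $\ci_Y$ has a minimal Gr\"obner basis of the form given in Theorem~\ref{thm.grobner}.
\end{introthm}

Sabando-Alvarez and Precup also conjectured two formulas for the cohomology class of $\cb_\gs$. Spink and Tewari \cite{ST} have since proved both, using the presentation of $H^*(\cb_\gs)$ due to Stroppel and Webster \cite{SW}. Corollary~\ref{cor.K} below lifts the first formula to $K$-theory and extends it to intersections of components.

On the algebraic side, the closest earlier work concerns jet schemes. If $m(a,b)$ were a constant $m$, the quadrics $p^r_{a,b}$ would define the jets modulo $t^m$ of the variety of two-row matrices of rank at most one. Ko\v{s}ir and Sethuraman proved that this scheme is irreducible \cite{KS1} and found a Gr\"obner basis for $m=2$ \cite{KS2}. For $m=2$, Jonov \cite{Jonov} proved the Cohen--Macaulay property, and Ghorpade, Jonov and Sethuraman \cite{GJS} computed the Hilbert series. Chen, Xu and Zuo \cite{CXZ} found a Gr\"obner basis and the Hilbert series for $m=3$. Recently Xu and Zuo \cite{XZ} computed, in characteristic zero, the Hilbert series of the reduced principal component of every jet scheme of a generic determinantal variety. For Springer components the order of truncation depends on the pair of columns, and these results do not apply.

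We borrow several ideas. The deformation of $t^m$ to a polynomial with distinct roots in Lemma~\ref{lem.deform} is the one used in \cite{XZ}. It parallels the deformation of $N$ to a diagonalizable matrix in \cite{ST}, which is credited there to Precup. Inverting a matrix entry to prove primality is a classical device for determinantal rings \cite{BV}. Normality is proved by Kempf's method of collapsing a vector bundle \cite{Kempf,Weyman}, and the description of components by trees of lattices goes back to \cite{CK,FKK}. The main new ingredients are the determinants \eqref{eqn.det}, the recursion for their leading terms in Lemma~\ref{lem.monomial}, and the vanishing statement in Lemma~\ref{lem.vanishing}. We do not use \eqref{eqn.SP}; it is a consequence of our results.

The paper is organized as follows. Section~\ref{sec.background} recalls the ideal $\ci_\gs$, the geometry of two-row Springer fibers, and $K$-polynomials. Section~\ref{sec.lemmas} proves two lemmas about families of sets. In Section~\ref{sec.ideal} we attach an ideal to any such family and state the main theorem in that generality. Its proof has two parts: Section~\ref{sec.grobner} treats the Gr\"obner basis, and Section~\ref{sec.prime} treats primality and singularities. In Section~\ref{sec.springer} we deduce Theorems~\ref{thm.prime}--\ref{thm.intersections} and compute classes in $K$-theory.

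\section{Notation and Background}\label{sec.background}

We write $[n]=\{1,\ldots,n\}$ and $[i,j]=\{i,\ldots,j\}$. Throughout, $\kk$ is a field and $\kk[\mathbf z]=\kk[z_{i,a}\mid i,a\in[n]]$, where $z_{i,a}$ is the entry in row $i$ and column $a$. Springer fibers are taken over $\C$.

\subsection{Noncrossing matchings and the ideal \texorpdfstring{$\ci_\gs$}{I}}

A \emph{noncrossing matching} on $[n]$ consists of pairwise disjoint curves in the upper half-plane, one through each of the points $1,\ldots,n$ on its boundary. Each curve is either a \emph{cup} $(i<j)$ joining two of the points or a vertical \emph{ray}. A standard tableau $\gs$ of shape $(n-\ell,\ell)$ corresponds to the unique matching $\cc(\gs)$ with $\ell$ cups whose right endpoints form the second row of $\gs$ \cite{Fung}.

For $a\in[n]$ we set
\begin{align*}
S(a)&:=\#\{\text{cups }(i<j)\mid i\leq a\},\\
h(a)&:=\#\{\text{cups }(i<j)\mid i\leq a<j\},\\
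g(a)&:=\#\{\text{rays with endpoint at most } a\}.
\end{align*}
Counting the endpoints in $[a]$ gives
\begin{equation}\label{eqn.count}
a=g(a)+2S(a)-h(a).
\end{equation}

\begin{definition}\label{def.Isigma}
For $a\in[n]$ and $0\leq r<h(a)$, put
\begin{equation}\label{eqn.uv}
u_{a,r}:=z_{g(a)+S(a)-r,\,a},\qquad v_{a,r}:=z_{n-\ell+S(a)-r,\,a},
\end{equation}
and let
\begin{equation}\label{eqn.J}
\cj_\gs:=\big\langle z_{i,a}\ \big|\ g(a)+S(a)<i\leq n-\ell\ \text{ or }\ i>n-\ell+S(a)\big\rangle .
\end{equation}
With $m(a,b)$ and $p^r_{a,b}$ as in the introduction, set
\[
\ci_\gs:=\cj_\gs+\big\langle p^r_{a,b}\ \big|\ a<b,\ 0\leq r<m(a,b)\big\rangle\subseteq \kk[\mathbf z].
\]
\end{definition}

\begin{remark}
This is the ideal of \cite{SP}. Suppose first that $\gs$ is rectangular. Then $g=0$, and $\cj_\gs$ is the ideal of \cite[Definition 4.1]{SP}. The generator $\mathsf p^{(i<j)}_{a,b}$ of \cite[Definition 4.4]{SP} equals $-p^\alpha_{a,b}$, where $\alpha$ is the number of cups above $(i<j)$. As $(i<j)$ runs over the cups with $i\leq a<b<j$, the number $\alpha$ takes the values $0,\ldots,m(a,b)-1$.

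In general, \cite[Definition 4.8]{SP} assembles $\ci_\gs$ from the ideals of the connected components of $\cc(\gs)$ and a monomial ideal $\mathcal K_\mu$, by moving rows. Consider a component with $\ell'$ cups that is preceded by $g$ rays and $s$ cups. By \cite[Lemma 3.15]{SP}, its rows $i$ and $\ell'+i$, for $i\in[\ell']$, move to rows $g+s+i$ and $n-\ell+s+i$. Its variables $u,v$ therefore become those of \eqref{eqn.uv}. The linear generators of the components, together with those coming from $\mathcal K_\mu$, become those of \eqref{eqn.J}.
\end{remark}

\subsection{Springer fibers and lattices}\label{sec.lattices}

Let $\oo=\kk[[t]]$. A \emph{lattice} is a free $\oo$-submodule of rank two in $\kk((t))^2$. The \emph{colength} of an inclusion of lattices $L\subseteq L'$ is $\dim_\kk L'/L$. Put $\Lambda^{i,j}:=t^{-i}\oo\oplus t^{-j}\oo$.

Now take $\kk=\C$. We identify $\C^n$ with $\Lambda^{n-\ell,\ell}/\Lambda^{0,0}$ by setting $e_i=(t^{-i},0)$ for $i\in[n-\ell]$ and $e_{n-\ell+i}=(0,t^{-i})$ for $i\in[\ell]$. Let $N$ be multiplication by $t$. This is the Jordan form used in \cite{SP}. A flag $V_\bullet\in\cb_N$ is then the same as a chain of lattices
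\[
\Lambda^{0,0}=\Lambda_0\subset\Lambda_1\subset\cdots\subset\Lambda_n=\Lambda^{n-\ell,\ell},\qquad V_a=\Lambda_a/\Lambda_0,
\]
with all steps of colength one. In this language, Fung's description of the components reads as follows; see \cite[Theorem 5.2]{Fung} and \cite[Proposition 7]{SW}.

\begin{prop}[Fung]\label{prop.Fung}
A flag in $\cb_N$ belongs to $\cb_\gs$ if and only if
\begin{enumerate}
\item $t^{(j-i+1)/2}\Lambda_j=\Lambda_{i-1}$ for every cup $(i<j)$ of $\cc(\gs)$, and
\item $\Lambda_a=\Lambda^{g(a)+S(a),\,S(a)}$ for every endpoint $a$ of a ray.
\end{enumerate}
\end{prop}

Write $[L]$ for the class of a lattice $L$ up to multiplication by powers of $t$. Two classes are adjacent if they have representatives $L\subset L'$ of colength one. The resulting graph $\ct$ is a tree, the \emph{Bruhat--Tits tree} \cite[Chapter II, \S1.1]{Serre}. Each neighbor of $[L]$ has a unique representative containing $L$ with colength one, and a unique representative contained in $L$ with colength one.

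It follows that $V_\bullet\mapsto([\Lambda_0],\ldots,[\Lambda_n])$ identifies $\cb_N$ with the set of walks of length $n$ in $\ct$ from $[\Lambda^{0,0}]$ to $[\Lambda^{n-2\ell,0}]$. Condition (1) of Proposition~\ref{prop.Fung} becomes $[\Lambda_{i-1}]=[\Lambda_j]$. We denote by $\Gamma$ the shortest path between the two endpoints. Its vertices are the classes $[\Lambda^{g,0}]$ with $0\leq g\leq n-2\ell$.

\subsection{\texorpdfstring{$K$}{K}-polynomials}

Our polynomial rings are $\Z^n$-graded by columns: the variables $z_{i,a}$, $u_{a,r}$ and $v_{a,r}$ have as degree the $a$-th unit vector. We record this degree by a variable $q_a$ and put $x_a:=1-q_a$.

Let $R$ be such a ring, with $d_a$ variables in column $a$, and let $I\subseteq R$ be a homogeneous ideal. The Hilbert series of $R/I$ has the form $\KP(I)/\prod_a x_a^{d_a}$ with $\KP(I)\in\Z[x_1,\ldots,x_n]$. We call $\KP(I)$ the \emph{$K$-polynomial} of $I$. Its part of lowest degree is the multidegree of $R/I$; see \cite[Chapter 8]{MS}. We say that $I$ is Cohen--Macaulay if $R/I$ is.

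The codimension, the $K$-polynomial and the Cohen--Macaulay property are unchanged if we enlarge the polynomial ring or rename variables within columns. Adding to $I$ a variable from column $a$ that does not occur in its generators raises the codimension by one, multiplies $\KP(I)$ by $x_a$, and preserves the Cohen--Macaulay property.

For a nonempty set $C\subseteq[n]$, put $x^C:=\prod_{a\in C}x_a$ and
\[
\kappa_C:=\sum_{a\in C}\frac{x^C}{x_a}-(|C|-1)\,x^C .
\]
Then $\kappa_C=1$ if $|C|=1$. If $|C|\geq2$ and $a\in C$, expanding both sides shows that
\begin{equation}\label{eqn.kappa}
\kappa_C=x_a\,\kappa_{C\setminus\{a\}}+q_a\,x^{C\setminus\{a\}}.
\end{equation}

\begin{ex}\label{ex.segre}
Consider the ideal of $2\times2$ minors of a generic matrix with two rows and with columns indexed by $C$. Its quotient is the Segre ring of $\PP^1\times\PP^{|C|-1}$, which has dimension $1+\sum_a d_a$ in degree $(d_a)_{a\in C}$. The Hilbert series is therefore $(1+\sum_{a\in C}q_a/x_a)/x^C$, and the $K$-polynomial is $\kappa_C$.
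\end{ex}

\section{Preliminary Lemmas}\label{sec.lemmas}

\subsection{Families of sets}

A \emph{family} $\cf$ is a finite multiset of nonempty subsets of $[n]$. We put
\[
h(a):=\#\{C\in\cf\mid a\in C\},\qquad m(a,b):=\#\{C\in\cf\mid a,b\in C\},\qquad \cd(\cf):=\sum_{C\in\cf}(|C|-1),
\]
and we let $R_\cf:=\kk[u_{a,r},v_{a,r}\mid a\in[n],\ 0\leq r<h(a)]$.

We call $\cf$ an \emph{interval family} if its members are intervals, and \emph{laminar} if any two members are nested or disjoint. A laminar family is a forest under inclusion, once equal members are ordered in some fixed way. We write $C^+$ for the parent of $C$, that is, the next larger member. If $C$ is maximal, then $C^+$ is a formal symbol $*$. Listing the elements of $[n]$ along a depth-first traversal of the forest shows that a laminar family becomes an interval family after renumbering.

\begin{ex}
The intervals $[i,j-1]$, one for each cup $(i<j)$ of $\cc(\gs)$, form a laminar interval family $\cf_\gs$. Its functions $h$ and $m$ are those defined earlier. For Figure~\ref{fig.rainbow} we get $\cf_\gs=\{[1,5],[2,4],[3,3]\}$.
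\end{ex}

\subsection{A lemma on monomial ideals}

\begin{definition}
Let $\cf$ be an interval family. An \emph{admissible sequence} of length $k\geq1$ is a tuple $\gamma=((a_1,r_1),\ldots,(a_k,r_k);b)$ such that $(a_1,r_1)\leq\cdots\leq(a_k,r_k)$ in lexicographic order, $1\leq a_1$, $a_k<b\leq n$, and
\[
0\leq r_i\leq m(a_i,b)-i\qquad\text{for all } i.
\]
Its monomial is $\mu_\gamma:=v_{a_1,r_1}\cdots v_{a_k,r_k}\,u_{b,k-1}$. Let $\cl_\cf\subseteq R_\cf$ be the ideal generated by all the $\mu_\gamma$.
\end{definition}

These variables do belong to $R_\cf$, because $m(a,b)\leq\min(h(a),h(b))$.

\begin{lemma}\label{lem.monomial}
For every interval family $\cf$, the ideal $\cl_\cf$ is Cohen--Macaulay of codimension $\cd(\cf)$, and $\KP(\cl_\cf)=\prod_{C\in\cf}\kappa_C$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Members with one element affect neither the generators of $\cl_\cf$ nor the two formulas, so we may assume $\{1\}\notin\cf$. The members containing $1$ are intervals with the same left endpoint, so we can list them as $C_1\supseteq\cdots\supseteq C_h$. For $b>1$ we have $b\in C_j$ if and only if $j\leq m(1,b)$.

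For $0\leq r\leq h$, put $\cl(\cf,r):=\cl_\cf+\langle v_{1,0},\ldots,v_{1,r-1}\rangle$. We claim that $\cl(\cf,r)$ is Cohen--Macaulay of codimension $\cd(\cf)$, and that
\begin{equation}\label{eqn.claim}
\KP(\cl(\cf,r))=\prod_{j=1}^r x_1\,\kappa_{C_j\setminus\{1\}}\ \cdot\prod_{D\in\cf\setminus\{C_1,\ldots,C_r\}}\kappa_D .
\end{equation}
The lemma is the case $r=0$. We prove the claim for all such families on $[n]$ at once, by a second induction on $h-r$.

Suppose $r=h$. If $\gamma$ is admissible and $a_1=1$, then $r_1<h$. Hence $\cl(\cf,h)=\langle v_{1,0},\ldots,v_{1,h-1}\rangle+\cl_{\cf'}$, where $\cf'$ is the interval family on $[2,n]$ obtained by deleting $1$ from every member. Since $\cd(\cf')=\cd(\cf)-h$, the claim follows from the induction on $n$.

Suppose $r<h$. Put $v:=v_{1,r}$ and $C:=C_{r+1}$, and let $\cf-C$ be the family with this one member removed. Let $\theta$ be the renaming of variables that sends $u_{b,j}$ to $u_{b,j+1}$ for $b\in C\setminus\{1\}$ and fixes all other variables. We will show that
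\begin{align}
\cl(\cf,r)+\langle v\rangle&=\cl(\cf,r+1),\label{eqn.sum}\\
\cl(\cf,r):v&=\langle u_{b,0}\mid b\in C\setminus\{1\}\rangle+\theta\big(\cl(\cf-C,r)\big).\label{eqn.colon}
\end{align}
Equation \eqref{eqn.sum} holds by definition. For \eqref{eqn.colon}, note that $\cl(\cf,r)$ is generated by $v_{1,0},\ldots,v_{1,r-1}$ and the $\mu_\gamma$ with $(a_1,r_1)\geq(1,r)$. The same holds for $\cl(\cf-C,r)$. We consider only sequences with $(a_1,r_1)\geq(1,r)$, and sort them by their last entry $b$.

\emph{Case 1: $b\notin C$.} Then $m(1,b)\leq r$, so no $a_i$ equals $1$ and $v$ does not divide $\mu_\gamma$. Removing $C$ changes none of the numbers $m(a,b)$, and $\theta$ fixes $\mu_\gamma$. So these sequences contribute the same generators to both sides of \eqref{eqn.colon}.

\emph{Case 2: $b\in C$.} Then $r\leq m(1,b)-1$. Replacing the first pair of $\gamma$ by $(1,r)$ thus gives an admissible sequence $\tilde\gamma$, and $\mu_{\tilde\gamma}/v$ divides $\mu_\gamma$. To generate the left side of \eqref{eqn.colon} we therefore need only the monomials $\mu_\gamma/v$ with $(a_1,r_1)=(1,r)$. For $k=1$ this monomial is $u_{b,0}$.

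Let $k\geq2$, and let $\gamma'$ be $\gamma$ with its first pair $(1,r)$ deleted. Since $C$ is an interval containing $1$ and $b$, removing $C$ lowers $m(a,b)$ by one for every $a<b$. Deleting the first pair lowers the position of every other pair by one. Hence $\gamma$ is admissible for $\cf$ if and only if $\gamma'$ is admissible for $\cf-C$ and has first pair at least $(1,r)$. Moreover $\mu_\gamma/v=\theta(\mu_{\gamma'})$. This proves \eqref{eqn.colon}.

The second induction applies to $(\cf,r+1)$ and to $(\cf-C,r)$. It shows that the ideals \eqref{eqn.sum} and \eqref{eqn.colon} are Cohen--Macaulay. Their codimensions are $\cd(\cf)$ and $(|C|-1)+\cd(\cf-C)=\cd(\cf)$. With $R=R_\cf$, the exact sequence
\[
0\longrightarrow R/(\cl(\cf,r):v)\xrightarrow{\ \cdot v\ }R/\cl(\cf,r)\longrightarrow R/\cl(\cf,r+1)\longrightarrow0
\]
then shows that $\cl(\cf,r)$ is Cohen--Macaulay of the same codimension. Let $P$ be the right side of \eqref{eqn.claim} with the factor $\kappa_C$ omitted. The exact sequence also gives
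\[
\KP(\cl(\cf,r))=\big(q_1\,x^{C\setminus\{1\}}+x_1\,\kappa_{C\setminus\{1\}}\big)P,
\]
which equals $\kappa_CP$ by \eqref{eqn.kappa}.
\end{proof}

\subsection{A vanishing lemma for forests of lattices}\label{sec.forest}

In this subsection $\kk$ is algebraically closed and $\cf$ is laminar. Put $L_*:=\oo^2$ and
\[
Y_\cf:=\big\{(L_C)_{C\in\cf}\ \big|\ L_C\subset L_{C^+}\text{ is a sublattice of colength one for every } C\big\}.
\]
Given $L_{C^+}$, a choice of $L_C$ is a choice of a one-dimensional quotient of the plane $L_{C^+}/tL_{C^+}$. Choosing the lattices from the roots of the forest down to the leaves exhibits $Y_\cf$ as an iterated $\PP^1$-bundle. In particular, it is a smooth irreducible projective variety of dimension $|\cf|$.

Let $\ch_C$ be the line bundle on $Y_\cf$ with fiber $L_{C^+}/L_C$, and let $\ce_C$ be the rank two bundle with fiber $L_C/tL_C$. The bundle $\ce_*$ is trivial, and $\ch_C$ is the tautological quotient of $\ce_{C^+}$. The inclusions $tL_C\subset tL_{C^+}\subset L_C\subset L_{C^+}$ show that $\ce_C$ has a subbundle isomorphic to $\ch_C$, with quotient $\det\ce_{C^+}\otimes\ch_C^{-1}$. By induction down the forest, every $\det\ce_C$ is trivial, and we have exact sequences
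\begin{equation}\label{eqn.E}
0\longrightarrow\ch_C\longrightarrow\ce_C\longrightarrow\ch_C^{-1}\longrightarrow0 .
\end{equation}
For $e\in\Z^\cf$, write $\ch^e:=\bigotimes_C\ch_C^{e_C}$ and $\|e\|:=\sum_C|e_C|$.

\begin{lemma}\label{lem.vanishing}
If $2i>\|e\|$, then $H^i(Y_\cf,\ch^e)=0$.
\end{lemma}

\begin{proof}
We use induction on $|\cf|$. If $\cf$ is empty, then $Y_\cf$ is a point and there is nothing to prove. Otherwise let $C$ be a leaf of the forest and let $f:Y_\cf\to Y_{\cf-C}$ be the $\PP^1$-bundle that forgets $L_C$. The bundles $\ch_D$ with $D\neq C$ are pulled back along $f$.

Put $d:=e_C$. If $d=-1$, all direct images of $\ch_C^d$ vanish and we are done. Otherwise, since $\det\ce_{C^+}$ is trivial, the only nonzero direct image is
\[
f_*\ch_C^d=\Sym^d\ce_{C^+}\quad\text{if } d\geq0,\qquad R^1f_*\ch_C^d\cong(\Sym^{|d|-2}\ce_{C^+})^\vee\quad\text{if } d\leq-2;
\]
see \cite[Exercise III.8.4]{Hartshorne}. By \eqref{eqn.E}, the bundle $\Sym^s\ce_{C^+}$ and its dual are filtered by line bundles $\ch_{C^+}^j$ with $|j|\leq s$. If $C^+=*$, they are trivial.

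Now apply the projection formula and the Leray spectral sequence. If $d\geq0$, then $H^i(Y_\cf,\ch^e)$ is the $i$-th cohomology of a bundle on $Y_{\cf-C}$ filtered by line bundles $\ch^{e'}$ with $\|e'\|\leq\|e\|<2i$. If $d\leq-2$, it is the $(i-1)$-st cohomology of a bundle filtered by line bundles $\ch^{e'}$ with $\|e'\|\leq\|e\|-2<2(i-1)$. In both cases it vanishes by induction.
\end{proof}

\section{The ideal \texorpdfstring{$\ci_\cf$}{IF}}\label{sec.ideal}

\subsection{Definition and examples}

\begin{definition}
Let $\cf$ be a family. Put $u_a(t):=\sum_{r<h(a)}u_{a,r}t^r$ and $v_a(t):=\sum_{r<h(a)}v_{a,r}t^r$. For $a<b$ and $0\leq r<m(a,b)$, let $p^r_{a,b}$ be the coefficient of $t^r$ in $v_a(t)u_b(t)-u_a(t)v_b(t)$. Define
\[
\ci_\cf:=\big\langle p^r_{a,b}\ \big|\ a<b,\ 0\leq r<m(a,b)\big\rangle\subseteq R_\cf .
\]
If $\cf$ is an interval family and $\gamma$ is admissible of length $k$, let $G_\gamma$ be the determinant \eqref{eqn.det}. Thus the $(i,j)$ entry of its matrix is $v_{a_i,r_i+i-j}$ for $j<k$ and $p^{r_i+i-1}_{a_i,b}$ for $j=k$.
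\end{definition}

In other words, $\ci_\cf$ imposes the congruences $v_au_b\equiv u_av_b \pmod{t^{m(a,b)}}$. Admissibility gives $r_i+i-1<m(a_i,b)$, so expansion along the last column shows that $G_\gamma\in\ci_\cf$. By Definition~\ref{def.Isigma},
\begin{equation}\label{eqn.split}
\ci_\gs=\cj_\gs+\ci_{\cf_\gs}\,\kk[\mathbf z],
\end{equation}
and the generators of the two summands involve disjoint sets of variables.

\begin{ex}\label{ex.rainbow}
Let $\cf=\{[1,5],[2,4],[3,3]\}$, as in Figure~\ref{fig.rainbow}. There are $13$ admissible sequences of length one, which give the quadrics. There are $8$ of length two, with monomials
\begin{gather*}
v_{1,0}v_{2,0}u_{3,1},\quad v_{2,0}^2u_{3,1},\quad v_{1,0}v_{2,0}u_{4,1},\quad v_{2,0}^2u_{4,1},\\
v_{1,0}v_{3,0}u_{4,1},\quad v_{2,0}v_{3,0}u_{4,1},\quad v_{2,1}v_{3,0}u_{4,1},\quad v_{3,0}^2u_{4,1},
\end{gather*}
and there are no longer ones. For $\gamma=((1,0),(2,0);3)$ we have
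\[
G_\gamma=\begin{vmatrix}v_{1,0}&p^0_{1,3}\\ v_{2,1}&p^1_{2,3}\end{vmatrix}
=v_{1,0}v_{2,0}u_{3,1}-v_{1,0}u_{2,1}v_{3,0}-v_{1,0}u_{2,0}v_{3,1}+u_{1,0}v_{2,1}v_{3,0}.
\]
In matrix coordinates its leading term is $z_{4,1}z_{5,2}z_{2,3}$.
\end{ex}

\begin{ex}
The interval family $\cf=\{[1,2],[2,3]\}$ is not laminar. Here $\ci_\cf=\langle p^0_{1,2},p^0_{2,3}\rangle$ contains $u_{2,0}\,p^0_{1,3}=u_{1,0}\,p^0_{2,3}+u_{3,0}\,p^0_{1,2}$ but neither of its two factors. So some noncrossing condition is needed for primality.
\end{ex}

\subsection{Statement of the main theorem}

Suppose that $\kk$ is algebraically closed and $\cf$ is laminar. Given a point of $Y_\cf$ and $a\in[n]$, let $L_a$ be the lattice attached to the smallest member of $\cf$ containing $a$. If there is no such member, let $L_a=\oo^2$. Then $L_a$ has colength $h(a)$ in $\oo^2$, so it contains $t^{h(a)}\oo^2$.

Using the vectors $w_a=(u_a(t),v_a(t))$, we identify $W:=\Spec R_\cf$ with $\bigoplus_a\oo^2/t^{h(a)}\oo^2$. Define
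\[
Z_\cf:=\big\{((L_C),(w_a))\in Y_\cf\times W\ \big|\ w_a\in L_a\text{ for all } a\big\},
\]
and let $\rho:Z_\cf\to W$ be the projection. The variety $Z_\cf$ is a vector bundle of rank $\sum_ah(a)$ over $Y_\cf$, and $\rho$ is projective.

\begin{theorem}\label{thm.main}
Let $\kk$ be any field.
\begin{enumerate}
\item If $\cf$ is an interval family, the $G_\gamma$ form a minimal Gr\"obner basis of $\ci_\cf$ for the order \eqref{eqn.order}, with leading terms $\mu_\gamma$. The ideal $\ci_\cf$ is Cohen--Macaulay of codimension $\cd(\cf)$, and $\KP(\ci_\cf)=\prod_{C\in\cf}\kappa_C$.
\item If $\cf$ is laminar, then $R_\cf/\ci_\cf$ is a normal Cohen--Macaulay domain.
\item If $\cf$ is laminar and $\kk$ is algebraically closed, then $\rho$ maps $Z_\cf$ birationally onto $X=\cv(\ci_\cf)$, with $\rho_*\co_{Z_\cf}=\co_X$ and $R^i\rho_*\co_{Z_\cf}=0$ for $i>0$. In particular, $X$ has rational singularities in characteristic zero.
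\end{enumerate}
\end{theorem}

Initial ideals and Hilbert series do not change under field extension. Being a domain, being normal and being Cohen--Macaulay all descend from $\bar\kk$ to $\kk$. In the next two sections we therefore assume that $\kk$ is algebraically closed.

\section{A Gr\"obner basis of \texorpdfstring{$\ci_\cf$}{IF}}\label{sec.grobner}

We prove Theorem~\ref{thm.main}(1) by bounding the Hilbert function of $R_\cf/\ci_\cf$ from both sides. The upper bound comes from leading terms. Recall how the graded reverse lexicographic order compares two monomials of equal degree: at the smallest variable where their exponents differ, the one with the larger exponent is smaller.

\begin{lemma}\label{lem.leading}
Let $\cf$ be an interval family and let $\gamma$ be admissible. The leading term of $G_\gamma$ is $\mu_\gamma$.
\end{lemma}

\begin{proof}
For each $j<k$, subtract $u_{b,j-1}$ times column $j$ from the last column. The last entry of row $i$ becomes
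\[
\sum_{j\geq k}v_{a_i,r_i+i-j}\,u_{b,j-1}-\sum_{j\geq1}u_{a_i,r_i+i-j}\,v_{b,j-1}.
\]
Now expand the determinant and these sums. Up to sign, each term is a product $y_1\cdots y_k$ times one variable of column $b$, where $y_i$ is a variable of column $a_i$ taken from row $i$. Either $y_i$ is a $u$-variable, or $y_i=v_{a_i,r_i+i-j_i}$ for a positive integer $j_i$. The integers $j_i$ in one term are distinct. Exactly one term has $j_i=i$ for all $i$, and it equals $\mu_\gamma$.

Let $\mu$ be the monomial of any other term. Take the first row $i$ in which $y_i$ is a $u$-variable or $j_i\neq i$. In the second case $j_i>i$, because $1,\ldots,i-1$ have been used. In both cases $y_i<v_{a_i,r_i}$. Since
\[
v_{a_1,r_1}\leq\cdots\leq v_{a_k,r_k}<u_{b,k-1},
\]
every factor of $\mu_\gamma$ that is at most $y_i$ is among its first $i-1$ factors, which are $y_1,\ldots,y_{i-1}$. So each variable that is at most $y_i$ has at least as large an exponent in $\mu$ as in $\mu_\gamma$, and for $y_i$ the inequality is strict. Hence $\mu<\mu_\gamma$.
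\end{proof}

The lower bound comes from a deformation.

\begin{lemma}\label{lem.deform}
For every family $\cf$ there is a homogeneous ideal $I'\subseteq R_\cf$ such that $\KP(I')=\prod_{C\in\cf}\kappa_C$ and $\dim(R_\cf/\ci_\cf)_d\geq\dim(R_\cf/I')_d$ for all $d\in\Z^n$.
\end{lemma}

\begin{proof}
Let $\lambda=(\lambda_C)\in\kk^\cf$. For $a<b$, divide $v_a(t)u_b(t)-u_a(t)v_b(t)$ by the monic polynomial $\prod_{C\ni a,b}(t-\lambda_C)$, which has degree $m(a,b)$. Let $I(\lambda)$ be the ideal generated by the coefficients of all the remainders. These generators are homogeneous and depend polynomially on $\lambda$, and $I(0)=\ci_\cf$.

Suppose the $\lambda_C$ are distinct. Vandermonde matrices are then invertible, so the linear forms $u_a(\lambda_C)$ and $v_a(\lambda_C)$, for $a\in C\in\cf$, are a new system of variables for $R_\cf$. For the same reason, $I(\lambda)$ is generated by the quadrics
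\[
v_a(\lambda_C)u_b(\lambda_C)-u_a(\lambda_C)v_b(\lambda_C),\qquad a,b\in C\in\cf .
\]
Thus $R_\cf/I(\lambda)$ is the tensor product, over $C\in\cf$, of the rings in Example~\ref{ex.segre}. In particular $\KP(I(\lambda))=\prod_C\kappa_C$, and the Hilbert function of $I(\lambda)$ is the same for all such $\lambda$. Let $I'$ be any one of these ideals.

For fixed $d$, the number $\dim I(\lambda)_d$ is the rank of a matrix whose entries are polynomials in $\lambda$. It attains its maximum on a dense open subset of $\kk^\cf$, and hence at some point with distinct coordinates. Therefore $\dim I(0)_d\leq\dim I'_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(1)]
By Lemma~\ref{lem.leading} we have $\cl_\cf\subseteq\init(\ci_\cf)$. With $I'$ as in Lemma~\ref{lem.deform}, this gives
\[
\dim(R_\cf/\cl_\cf)_d\ \geq\ \dim(R_\cf/\init(\ci_\cf))_d\ =\ \dim(R_\cf/\ci_\cf)_d\ \geq\ \dim(R_\cf/I')_d
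\]
for all $d$. By Lemma~\ref{lem.monomial}, the ideals $\cl_\cf$ and $I'$ have the same $K$-polynomial, so the two ends are equal. Hence $\init(\ci_\cf)=\cl_\cf$, and the $G_\gamma$ form a Gr\"obner basis.

If $\mu_\gamma$ divides $\mu_{\gamma'}$, the two monomials contain the same variable $u_{b,k-1}$. They then have the same degree, so $\gamma=\gamma'$. The basis is therefore minimal. The remaining assertions follow from Lemma~\ref{lem.monomial}, since a homogeneous ideal with a Cohen--Macaulay initial ideal is Cohen--Macaulay \cite[Corollary 3.3.5]{HH}.
\end{proof}

\begin{remark}
The longest admissible sequences have length $M=\max_{a<b}m(a,b)$, as one sees by repeating a pair $(a,0)$. So for $M\geq1$ the largest degree in our basis is $M+1$. The initial ideal is squarefree exactly when $M\leq1$. We do not know whether every $\ci_\gs$ has a squarefree initial ideal for some other term order.
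\end{remark}

\section{Primality and the vanishing set of \texorpdfstring{$\ci_\cf$}{IF}}\label{sec.prime}

In this section $\cf$ is laminar. Renumbering $[n]$ only renames the variables and changes the signs of some generators, so we assume that $\cf$ is also an interval family.

\subsection{The ideal \texorpdfstring{$\ci_\cf$}{IF} is prime}

\begin{prop}\label{prop.prime}
The ring $R_\cf/\ci_\cf$ is a domain.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=1$ the ideal is zero. If $h(1)=0$, then $\cf$ is a family on $[2,n]$ and we are done, so assume $h(1)>0$.

The variable $u_{1,0}$ divides no $\mu_\gamma$, because $b>1$ in every admissible sequence. It is thus a nonzerodivisor modulo $\init(\ci_\cf)=\cl_\cf$. It is then also a nonzerodivisor modulo $\ci_\cf$: if $f\neq0$ has no monomial in $\cl_\cf$, the leading monomial of $u_{1,0}f$ is not in $\cl_\cf$, so $u_{1,0}f\notin\ci_\cf$. It therefore suffices to show that $(R_\cf/\ci_\cf)[u_{1,0}^{-1}]$ is a domain.

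After inverting $u_{1,0}$ we can form the power series $\phi(t):=v_1(t)/u_1(t)$. Its coefficients involve only variables of column $1$. For $b>1$, let $v_b'(t)$ be the truncation of $v_b(t)-\phi(t)u_b(t)$ modulo $t^{h(b)}$. Replacing the coefficients of each $v_b$ by those of $v_b'$ is an invertible change of variables in $R_\cf[u_{1,0}^{-1}]$.

Put $m_b:=m(1,b)$. We have $v_1u_b-u_1v_b\equiv-u_1v_b'\pmod{t^{m_b}}$, and $u_1(t)$ is a unit. So the quadrics $p^r_{1,b}$ generate the same ideal as the first $m_b$ coefficients of $v_b'$. We set these coefficients to zero and write $v_b'=t^{m_b}v_b''$. For $1<b<c$ the terms involving $\phi$ cancel, and the remaining equations read
\begin{equation}\label{eqn.remaining}
t^{m_b}\,v_b''u_c-t^{m_c}\,u_bv_c''\equiv0\pmod{t^{m(b,c)}}.
\end{equation}

Let $\cf'$ consist of the members of $\cf$ that do not contain $1$. This is a laminar interval family on $[2,n]$; call its functions $h'$ and $m'$. The polynomial $v_b''$ has $h(b)-m_b=h'(b)$ coefficients. An interval containing $1$ and $c$ also contains $b$, so
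\[
m_b\geq m_c\qquad\text{and}\qquad m(b,c)=m_c+m'(b,c).
\]
If $m'(b,c)=0$, then \eqref{eqn.remaining} holds identically. Otherwise some $D\in\cf'$ contains $b$ and $c$. A member of $\cf$ containing $1$ and $b$ meets $D$ and is not contained in $D$, so it contains $D$ by laminarity. Hence $m_b=m_c$. In both cases \eqref{eqn.remaining} is equivalent to
\[
v_b''u_c-u_bv_c''\equiv0\pmod{t^{m'(b,c)}}.
\]
These are the equations of $\ci_{\cf'}$. Thus $(R_\cf/\ci_\cf)[u_{1,0}^{-1}]$ is obtained from $R_{\cf'}/\ci_{\cf'}$ by adjoining variables and inverting one of them. It is a domain by induction.
\end{proof}

\subsection{A resolution of \texorpdfstring{$\cv(\ci_\cf)$}{V(IF)}}

Write $Y=Y_\cf$ and $Z=Z_\cf$.

\begin{lemma}\label{lem.image}
The map $\rho$ is generically finite onto its image, and this image is $\cv(\ci_\cf)$.
\end{lemma}

\begin{proof}
Take a point of $Z$ and indices $a<b$ with $m(a,b)>0$. Let $C$ be the smallest member containing $a$ and $b$. The vectors $w_a$ and $w_b$ lie in $L_C$, which has colength $m(a,b)$ in $\oo^2$. Their determinant is therefore divisible by $t^{m(a,b)}$. This shows $\rho(Z)\subseteq\cv(\ci_\cf)$.

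Consider the point of $W$ with $w_a=(1,0)$ whenever $h(a)>0$. The only sublattice of $\oo^2$ of colength $d$ containing $(1,0)$ is $\oo\oplus t^d\oo$. Since all members of $\cf$ are nonempty, the fiber of $\rho$ over this point is a single point. As $Z$ is irreducible, $\rho$ is generically finite onto its image, and
\[
\dim\rho(Z)=|\cf|+\sum_ah(a)=\sum_{C\in\cf}(|C|+1)=\dim W-\cd(\cf).
\]
By Theorem~\ref{thm.main}(1) and Proposition~\ref{prop.prime}, the set $\cv(\ci_\cf)$ is irreducible of this same dimension. Since $\rho(Z)$ is closed, the two coincide.
\end{proof}

\begin{lemma}\label{lem.sections}
The map $\rho^*:R_\cf\to H^0(Z,\co_Z)$ is surjective, and $H^i(Z,\co_Z)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Let $\cq$ be the quotient of the trivial bundle $Y\times W$ by its subbundle $Z$. Its fiber is $\bigoplus_a\oo^2/L_a$, and the $a$-th summand is filtered by the line bundles $\ch_C$ with $a\in C$. Hence $\bigwedge^j\cq^\vee$ is filtered by line bundles $\ch^e$ with $\|e\|=j$. Lemma~\ref{lem.vanishing} gives
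\begin{equation}\label{eqn.wedge}
H^i\big(Y,\textstyle\bigwedge^j\cq^\vee\big)=0\qquad\text{whenever } 2i>j .
\end{equation}

On $Y\times W$, the sheaf $\co_Z$ has a Koszul resolution by the pullbacks of the bundles $\bigwedge^j\cq^\vee$. It yields a spectral sequence
\[
E_1^{-j,i}=H^i\big(Y,\textstyle\bigwedge^j\cq^\vee\big)\otimes_\kk R_\cf\ \Longrightarrow\ H^{i-j}(Z,\co_Z).
\]
By \eqref{eqn.wedge}, the only nonzero term with $i-j\geq0$ is $E_1^{0,0}=R_\cf$. So the higher cohomology vanishes, and the edge map $\rho^*$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(2) and (3)]
The kernel of $\rho^*$ is the ideal of polynomials vanishing on $\rho(Z)$. By Lemma~\ref{lem.image} and Proposition~\ref{prop.prime}, this kernel is $\ci_\cf$. Lemma~\ref{lem.sections} now gives $R_\cf/\ci_\cf\cong H^0(Z,\co_Z)$. This ring is normal because $Z$ is smooth and irreducible, and it is Cohen--Macaulay by part (1). This proves (2).

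Since $X=\cv(\ci_\cf)$ is affine, Lemma~\ref{lem.sections} also says that $\rho_*\co_Z=\co_X$ and $R^i\rho_*\co_Z=0$ for $i>0$. A proper generically finite map of varieties with $\rho_*\co_Z=\co_X$ is birational. This proves (3).
\end{proof}

\section{Components, their intersections, and their classes}\label{sec.springer}

\subsection{Marked trees}

We now relate the varieties $Y_\cf$ to Springer fibers, using the tree $\ct$ and the path $\Gamma$ of Section~\ref{sec.lattices}.

\begin{definition}
A \emph{marked tree} is a finite tree $T$ containing $\Gamma$, together with a walk $\nu_0,\ldots,\nu_n$ in $T$ that goes from the first vertex of $\Gamma$ to the last and visits every vertex of $T$. A \emph{placement} of $T$ is a map $f:T\to\ct$ that preserves adjacency and is the identity on $\Gamma$. Let $\cb(T)\subseteq\cb_N$ be the set of walks $(f(\nu_0),\ldots,f(\nu_n))$, where $f$ runs over all placements.
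\end{definition}

A matching $\cc(\gs)$ determines a marked tree $T_\gs$. Its vertices are the regions into which the cups and rays divide the upper half-plane, and each cup or ray gives an edge between the two regions it separates. The edges given by rays form a path of length $n-2\ell$, which we identify with $\Gamma$. The vertex $\nu_a$ is the region that meets the boundary line between $a$ and $a+1$.

\begin{lemma}\label{lem.trees}
We have $\cb_\gs=\cb(T_\gs)$. Every nonempty intersection of components of $\cb_N$ equals $\cb(T)$ for some marked tree $T$.
\end{lemma}

\begin{proof}
In $T_\gs$, all coincidences among the $\nu_a$ follow from the equalities $\nu_{i-1}=\nu_j$, one for each cup $(i<j)$. A walk in $\cb_N$ therefore satisfies condition (1) of Proposition~\ref{prop.Fung} if and only if it comes from an adjacency-preserving map $f:T_\gs\to\ct$. Such a map sends $\Gamma$ to a walk with the same endpoints and the same length, so it is the identity on $\Gamma$. For the endpoint $a$ of a ray this gives $[\Lambda_a]=[\Lambda^{g(a),0}]$, which is condition (2) by \eqref{eqn.count}. Thus $\cb_\gs=\cb(T_\gs)$, and $\cb_\gs$ is cut out of $\cb_N$ by its cup conditions alone.

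Now let $T$ be any marked tree. We intersect $\cb(T)$ with a component by imposing its cup conditions one at a time, treating each cup after all cups nested inside it. At each step we arrange that $\nu_{i-1}=\nu_j$ holds in the tree itself. When we reach the cup $(i<j)$, we thus have $\nu_i=\nu_{j-1}$, so $\nu_{i-1}$ and $\nu_j$ are neighbors of a common vertex.

If these two neighbors are equal, the new condition holds already. If they are distinct vertices of $\Gamma$, the intersection is empty. In the remaining case we identify them, together with the two edges joining them to $\nu_i$. The result is again a marked tree, and its placements are the placements of $T$ with $f(\nu_{i-1})=f(\nu_j)$. Repeating this for each component proves the second assertion.
\end{proof}

\begin{definition}\label{def.IY}
Let $Y=\cb(T)$ for a marked tree $T$. For each edge $\epsilon$ of $T$ outside $\Gamma$, put
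\[
C_\epsilon:=\{a\in[n]\mid \epsilon\text{ separates }\nu_a\text{ from }\Gamma\}.
\]
These sets form a laminar family $\cf_Y$, and $h(a)$ is the distance from $\nu_a$ to $\Gamma$. Let $[\Lambda^{g(a),0}]$ be the vertex of $\Gamma$ closest to $\nu_a$, and define $S(a)$ by \eqref{eqn.count}. Define variables $u_{a,r},v_{a,r}$ by \eqref{eqn.uv} and an ideal $\cj_Y$ by \eqref{eqn.J}. Finally, set
\[
\ci_Y:=\cj_Y+\ci_{\cf_Y}\,\C[\mathbf z].
\]
\end{definition}

The distance from $\nu_0$ to $\nu_a$ is $g(a)+h(a)$, which is at most $a$ and has the same parity as $a$. The distance from $\nu_a$ to $\nu_n$ is $h(a)+n-2\ell-g(a)$, which is at most $n-a$. Hence $S(a)$ is an integer with $h(a)\leq S(a)\leq\ell$, and the definition makes sense. For $T=T_\gs$ we recover the family $\cf_\gs$ and the functions $g,h,S$ of Section~\ref{sec.background}, so that $\ci_Y=\ci_\gs$.

\begin{ex}
Let $n=4$ and $\ell=2$. The matching with cups $(1<4)$ and $(2<3)$ has as its tree a path with vertices $\nu_0=\nu_4$, $\nu_1=\nu_3$ and $\nu_2$. Intersecting with the other component identifies $\nu_2$ with $\nu_0$. For the intersection $Y$ we get $\cf_Y=\{\{1,3\}\}$ and
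\[
\ci_Y=\langle z_{2,1},\ z_{4,1},\ z_{2,2},\ z_{4,2},\ z_{3,1}z_{2,3}-z_{1,1}z_{4,3}\rangle .
\]
\end{ex}

\subsection{Proofs of Theorems~\ref{thm.prime}, \ref{thm.grobner} and \ref{thm.intersections}}

The next proposition describes the whole vanishing set, including its singular matrices.

\begin{prop}\label{prop.vanishingset}
Let $Y=\cb(T)$. A matrix with columns $A_1,\ldots,A_n$ lies in $\cv(\ci_Y)$ if and only if there is a flag $V_\bullet\in Y$ with $A_a\in V_a$ for all $a$. In particular, $\cv(\ci_Y)\cap GL_n(\C)=\pi^{-1}(Y)$.
\end{prop}

\begin{proof}
Give $\cf=\cf_Y$ the forest structure in which the parent of an edge is the next edge toward $\Gamma$. Let $f$ be a placement and $\epsilon$ an edge outside $\Gamma$. The shortest path from $\Gamma$ to the far end of $\epsilon$ starts at some vertex $[\Lambda^{g,0}]$. Its image under $f$ lifts uniquely to a descending chain of lattices that starts at $\Lambda^{g,0}$ and has steps of colength one. Apply $\diag(t^g,1)$ to the last lattice in this chain, and call the result $L_{C_\epsilon}$. This construction is a bijection from placements to points of $Y_\cf$.

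The flag given by $f$ consists of the lattices
\[
\Lambda_a=\diag\big(t^{-g(a)-S(a)},\,t^{-S(a)}\big)L_a .
\]
Indeed, the right side represents $f(\nu_a)$, and it contains $\Lambda^{0,0}$ with colength $g(a)+2S(a)-h(a)=a$.

The column $A_a$ lies in $\Lambda^{g(a)+S(a),S(a)}/\Lambda^{0,0}$ if and only if the generators of $\cj_Y$ in column $a$ vanish on it. In that case, multiplying $A_a$ by $\diag(t^{g(a)+S(a)},t^{S(a)})$ gives $w_a=(u_a(t),v_a(t))$ modulo $t^{h(a)}$, by \eqref{eqn.uv}. So $A_a\in V_a$ if and only if these generators vanish and $w_a\in L_a$. The first assertion now follows from the equality $\rho(Z_\cf)=\cv(\ci_\cf)$. For an invertible matrix $A$, the only flag with $A_a\in V_a$ for all $a$ is $\pi(A)$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.intersections}]
By Lemma~\ref{lem.trees} we may write $Y=\cb(T)$. The variables generating $\cj_Y$ are different from the variables $u,v$. Hence $\C[\mathbf z]/\ci_Y$ is a polynomial ring over $R_{\cf_Y}/\ci_{\cf_Y}$, and these variables together with a minimal Gr\"obner basis of $\ci_{\cf_Y}$ form one of $\ci_Y$. Renumber the columns so that $\cf_Y$ is an interval family. Theorem~\ref{thm.main} then gives the Gr\"obner basis and the stated properties of the quotient.

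In particular, $\ci_Y$ is prime. By Proposition~\ref{prop.vanishingset}, the set $\pi^{-1}(Y)$ is nonempty and open in $\cv(\ci_Y)$, so it is dense. By the Nullstellensatz, $\ci_Y$ is the ideal of polynomials vanishing on it.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.prime} and~\ref{thm.grobner}]
The family $\cf_\gs$ is a laminar interval family, so no renumbering is needed. The assertions over an arbitrary field follow from \eqref{eqn.split} and Theorem~\ref{thm.main}(1) and (2), as in the previous proof. The assertions over $\C$ are the case $Y=\cb_\gs$ of Theorem~\ref{thm.intersections}.
\end{proof}

\subsection{Classes in \texorpdfstring{$K$}{K}-theory}

Let $Y\subseteq\Fl_n(\C)$ be a subvariety. The $K$-polynomial of the ideal of $\pi^{-1}(Y)$ represents the class $[\co_Y]$ in the Grothendieck ring of $\Fl_n(\C)$, where $q_a=1-x_a$ is the class of the line bundle $V_a/V_{a-1}$. Its part of lowest degree represents the cohomology class $[Y]$; see \cite[\S2.3]{KM}.

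\begin{corollary}\label{cor.K}
Let $Y$ be a nonempty intersection of components of a two-row Springer fiber, with its reduced structure. Then $[\co_Y]$ is represented by $\prod_a x_a^{n-a-h(a)}\prod_{C\in\cf_Y}\kappa_C$. In particular, $[\co_{\cb_\gs}]$ is represented by
\[
\KP(\ci_\gs)=\prod_{a=1}^n x_a^{\,n-a-h(a)}\prod_{\text{\rm cups }(i<j)}\left(\sum_{k=i}^{j-1}x_i\cdots\widehat{x_k}\cdots x_{j-1}\ -\ (j-i-1)\,x_i\cdots x_{j-1}\right).
\]
\end{corollary}

\begin{proof}
By \eqref{eqn.count}, the ideal $\cj_Y$ has $n-g(a)-2S(a)=n-a-h(a)$ generators in column $a$. Now apply Theorems~\ref{thm.intersections} and~\ref{thm.main}(1).
\end{proof}

For rectangular $\gs$, the part of lowest degree is the formula of \cite[Conjecture 1]{SP}, first proved in \cite{ST}. We end with three invariants of the ring $\kk[\mathbf z]/\ci_\gs$ in its standard grading.

\begin{corollary}
The ring $\kk[\mathbf z]/\ci_\gs$ has degree $\prod_{(i<j)}(j-i)$, where the product runs over the cups of $\cc(\gs)$. Its Castelnuovo--Mumford regularity is the number of cups with $j>i+1$. It is Gorenstein if and only if there are no such cups.
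\end{corollary}

\begin{proof}
Setting every $x_a$ equal to $1-q$ turns $\kappa_C$ into $(1-q)^{|C|-1}(1+(|C|-1)q)$. By Theorem~\ref{thm.main}(1), the $h$-polynomial of the ring is therefore
\[
\prod_{(i<j)}\big(1+(j-i-1)q\big).
\]
Its value at $q=1$ is the degree of the ring. Since the ring is Cohen--Macaulay, its regularity is the degree of this polynomial. If some cup has $j>i+1$, then $j-i-1\geq2$ because $j-i$ is odd. The leading coefficient then exceeds the constant term, so the $h$-polynomial is not symmetric and the ring is not Gorenstein. If there is no such cup, the ring is a polynomial ring.
\end{proof}

\end{document}
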